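\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Hf}{\operatorname{H}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{\bf Hybrid Domino-Lozenge Tilings of Quasi-octagons: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Lai's product formula for the number of tilings of a quasi-octagon. The count is expressed through two transfer operators satisfying $DU=2UD$. This relation reduces it to a sum of products of Vandermonde determinants, and the same relation then evaluates the sum.

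\bigskip\noindent\textbf{Keywords:} tilings, perfect matchings, quasi-octagons, transfer operators, interlacing.
\end{abstract}

\section{Introduction}

Drawing some parallel diagonals into the square lattice produces a tiling model that lies between dominoes and lozenges. Douglas \cite{Doug} treated a family of regions with every second diagonal drawn, and Problem 16 of Propp's list \cite{Propp} concerns quasi-hexagons with every third diagonal drawn. Lai enumerated the tilings of symmetric quasi-hexagons with arbitrarily spaced diagonals \cite{LaiI}, and then found a product formula for a family of eight-sided regions, the quasi-octagons \cite{LaiII}. The purpose of this paper is to give a simpler proof of that formula.

We recall the regions, with Lai's picture turned clockwise by $45^\circ$ so that the diagonals are horizontal. A \emph{level} is a horizontal line through lattice points. Horizontal lengths are scaled so that consecutive lattice points of a level are $1$ apart, and vertical distances are counted in levels. Draw in $k+t+l+1$ levels, called \emph{diagonals}, whose successive distances from top to bottom are
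\[
d_1,\dots,d_k,\quad \overline d_1,\dots,\overline d_t,\quad d'_l,\dots,d'_1 .
\]
Let $\ell$ be the $(k+1)$-st diagonal and $\ell'$ the $(k+t+1)$-st. The plane is now divided into square and triangular \emph{cells}. Color them black and white so that cells with a common edge differ in color and the triangles just below the top diagonal are white.

Take lattice points $P$ and $Q$ on the top diagonal, with $Q$ at distance $a$ to the right of $P$. Descend from $Q$ to the bottom diagonal along lattice edges, so that the cell adjoining each edge on its west side is white between $\ell$ and $\ell'$, and black elsewhere. This path, its mirror image in the perpendicular bisector of $PQ$, and the top and bottom diagonals enclose the \emph{quasi-octagon}
\[
\mathcal O=\mathcal O_a(d_1,\dots,d_k;\ \overline d_1,\dots,\overline d_t;\ d'_1,\dots,d'_l)
\]
(see Figure \ref{fig}). A \emph{tile} is a pair of cells with a common edge, and $\M(\mathcal O)$ is the number of partitions of the cells of $\mathcal O$ into tiles. As in \cite{LaiII}, the triangles along the bottom of $\mathcal O$ are assumed to be white. Otherwise they outnumber their neighbors and there is no tiling.

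\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1.15]
\foreach \x/\y/\c in {-1/-0.5/40,0/-0.5/40,1/-0.5/40,-0.5/-1/0,0.5/-1/0,-0.5/-2/40,0.5/-2/40}
 \draw[fill=black!\c] (\x-0.5,\y)--(\x,\y+0.5)--(\x+0.5,\y)--(\x,\y-0.5)--cycle;
\foreach \x/\y/\c in {-1/-1.5/40,0/-1.5/40,1/-1.5/40,-1/-2.5/0,0/-2.5/0,1/-2.5/0,-0.5/-3/0,0.5/-3/0,0/-3.5/0}
 \draw[fill=black!\c] (\x-0.5,\y)--(\x,\y+0.5)--(\x+0.5,\y)--cycle;
\foreach \x/\y/\c in {-0.5/0/0,0.5/0/0,-1/-1.5/0,0/-1.5/0,1/-1.5/0,-1/-2.5/40,0/-2.5/40,1/-2.5/40,-0.5/-3/40,0.5/-3/40}
 \draw[fill=black!\c] (\x-0.5,\y)--(\x,\y-0.5)--(\x+0.5,\y)--cycle;
\foreach \y in {0,-0.5,-1,-1.5,-2,-2.5,-3,-3.5} \draw[dotted] (1.7,\y)--(3.3,\y);
\node[above] at (-1,0) {$P$}; \node[above] at (1,0) {$Q$};
\node[left] at (-1.55,-1.5) {$\ell$}; \node[left] at (-1.55,-2.5) {$\ell'$};
\node at (2.6,-0.25) {$U$}; \node at (2.6,-0.75) {$D$}; \node at (2.6,-1.25) {$U$};
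\node at (2.6,-1.75) {$KDK$}; \node at (2.6,-2.25) {$KUK$};
\node at (2.6,-2.75) {$D$}; \node at (2.6,-3.25) {$D$};
\end{tikzpicture}
\caption{The region $\mathcal O_2(3;\,2;\,1,1)$, with the operators that Section \ref{sec:proof} assigns to its strips. Here $w=3$, $(h_1,h_2,h_3)=(2,1,2)$ and $(\mathcal C_1,\mathcal C_2,\mathcal C_3)=(6,3,5)$, and there are $36$ tilings.}
\label{fig}
\end{figure}

The diagonals $\ell$ and $\ell'$ cut $\mathcal O$ into an \emph{upper}, a \emph{middle} and a \emph{lower part}. The lengths of $\mathcal O\cap\ell$ and $\mathcal O\cap\ell'$ are the two \emph{widths} of $\mathcal O$. The squares, and the triangles that point away from $\ell'$, are called \emph{regular}. Within each part the regular cells fall into horizontal rows, each of a single color. Let $\mathcal C_1$, $\mathcal C_2$, $\mathcal C_3$ count, respectively, the black regular cells of the upper part, the white regular cells of the middle part, and the black regular cells of the lower part. The \emph{heights} $h_1$, $h_2$, $h_3$ are the numbers of rows formed by these three sets of cells. Put $\Hf(n)=0!\,1!\cdots(n-1)!$, with $\Hf(0)=1$.

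\begin{thm}[Lai \cite{LaiII}, Theorem 1.1]\label{main}
Suppose that both widths of the quasi-octagon $\mathcal O$ equal $w$, and that $w>h_1,h_2,h_3$. Set
\[
E=\sum_{i=1}^3\Bigl(\mathcal C_i-\frac{h_i(2w-h_i+1)}2\Bigr).
\]

$(a)$ If $h_1+h_3\neq w+h_2$, then $\M(\mathcal O)=0$.

$(b)$ If $h_1+h_3=w+h_2$, then
\begin{equation}\label{formula}
\M(\mathcal O)=2^{E+(w-h_1)(w-h_3)}\,
\frac{\Hf(w+h_2)^2\,\Hf(w-h_1)\,\Hf(w-h_3)}
{\Hf(h_1+h_2)\,\Hf(h_2+h_3)\prod_{i=1}^{w-h_2}(h_2+i-1)!\,(w-i)!}.
\end{equation}
\end{thm}

\begin{rmk}
In \cite{LaiII} each quotient $\Hf(w+h_2)/\Hf(m)$ is written as $\prod_{i=m+1}^{w+h_2}(i-1)!$, and the exponent added to $E$ is written as
\[
\binom{h_1+2h_2+h_3}{2}-2h_2(w+h_2)-\binom{h_1+h_2}2-\binom{h_2+h_3}2 .
\]
This equals $(h_1+h_2)(h_2+h_3)-2h_2(w+h_2)$, which is $h_1h_3-wh_2=(w-h_1)(w-h_3)$ under the condition in (b). The statement in the arXiv version has the misprint $h_1+2h_2+h_2$ in the first binomial coefficient; the proof there yields the expression above.
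\end{rmk}

The only earlier proof that we know is Lai's. It separates the regions into four types and transforms their dual graphs into Aztec rectangles with holes, using a series of replacement rules derived from urban renewal, some of them taken from \cite{LaiI}. It then invokes a formula of Krattenthaler \cite[Theorem 14]{Krat}, which rests on a hypergeometric-type summation. (Byun, Ciucu and Lee \cite{BCL} have since simplified the proofs of some formulas of \cite{Krat}.) The proof below treats all four types at once, needs no graph transformations, and quotes no enumeration result. Its only outside ingredient is the Vandermonde determinant.

The tools are familiar ones. The encoding by interlacing sets is standard for lattices of this kind; see Borodin and Ferrari \cite{BF} and Boutillier, Bouttier, Chapuy, Corteel and Ramassamy \cite{RYG}. The relation $DU=2UD$ is a finite form of the vertex operator commutation used in \cite{RYG}. It corresponds to domino shuffling \cite{EKLP} along one row, and to \cite[Lemma 3.1]{LaiII}, so our Step 2 is an algebraic counterpart of Lai's reductions. The saving comes from using this one relation for all three parts of the region, and once more for the sum that remains.

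\section{Preliminaries}

For $n\ge0$ let $X_n=\{i-\frac{n+1}2:1\le i\le n\}$ be the set of $n$ points with unit spacing centered at $0$. Let $\F_n$ be the space of real functions on the subsets of $X_n$, with the inner product $\langle F,G\rangle=\sum_SF(S)G(S)$. Adjoints are marked by a star. We write $e_n\in\F_n$, or just $e$, for the indicator function of the empty set, and we put $(KF)(S)=F(X_n\setminus S)$. Thus $K=K^*=K^{-1}$, and $Ke_n$ is the indicator function of the full set $X_n$.

For a set $S=\{s_1<\dots<s_m\}$ of real numbers, write
\begin{align*}
S\sim T&\quad\text{if } T=\{t_1<\dots<t_m\}\text{ and } t_j=s_j\pm\tfrac12\text{ for every }j,\\
S\prec T&\quad\text{if } T=\{t_0<\dots<t_m\}\text{ and } t_{j-1}<s_j<t_j\text{ for every }j.
\end{align*}
With $S$ ranging over subsets of $X_n$ and $T$ over subsets of $X_{n+1}$, define $U:\F_n\to\F_{n+1}$ and $D:\F_{n+1}\to\F_n$ by
\[
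(UF)(T)=\sum_{S\prec T}F(S),\qquad (DG)(S)=\sum_{T\sim S}G(T).
\]
Note that $De=e$. Let $Z_n$ be the path graph that runs through the points of $X_n\cup X_{n+1}$ from left to right. Its vertices belong alternately to $X_{n+1}$ and $X_n$, and both of its ends are in $X_{n+1}$.

\begin{lem}[Zigzag Lemma]\label{zigzag}
Let $S\subseteq X_n$ and $T\subseteq X_{n+1}$.

$(a)$ The number of matchings of $Z_n$ that cover exactly $S\cup T$ is $1$ if $S\sim T$, and $0$ otherwise.

$(b)$ The number of matchings of $Z_n$ that leave exactly $S\cup T$ uncovered is $1$ if $S\prec T$, and $0$ otherwise.

$(c)$ We have $D^*=KUK$ and $U^*=KDK$.
\end{lem}

\begin{proof}
Read from left to right, the edges of a matching as in (a) must join the $j$-th point of $S$ to the $j$-th point of $T$. This proves (a). For (b), deleting $S\cup T$ cuts $Z_n$ into paths. They can be perfectly matched, and then uniquely, if and only if each has an even number of vertices. This happens exactly when the deleted points alternate between $T$ and $S$, starting and ending in $T$. By (a) and (b), $S\sim T$ is equivalent to $X_n\setminus S\prec X_{n+1}\setminus T$, which gives (c).
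\end{proof}

For $S=\{s_1<\dots<s_m\}$ put
\[
\Delta(S)=\prod_{i<j}(s_j-s_i),\qquad V(S)=\Delta(S)/\Hf(m).
\]
In particular $\Delta(X_m)=\Hf(m)$ and $V(X_m)=1$. Part (b) of the next lemma is the classical count of Gelfand--Tsetlin patterns (see \cite{CLP}), and we prove it by the usual summation of determinants.

\begin{lem}[Commutation Lemma]\label{comm}
$(a)$ For $n\geq1$, we have $DU=2UD$ on $\F_n$.

$(b)$ The value $(U^me)(S)$ is $V(S)$ if $|S|=m$, and $0$ otherwise.
\end{lem}

\begin{proof}
Given functions $f_1,\dots,f_m:\mathbb R\to\mathbb R$, let $[f_1,\dots,f_m]$ take the value $\det(f_i(s_j))$ at each $m$-element set $\{s_1<\dots<s_m\}$, and the value $0$ at all other sets. For $m=0$ this is $e$. Define two commuting operators by
\[
\sigma f(x)=f(x+\tfrac12)+f(x-\tfrac12),\qquad \delta f(x)=f(x+\tfrac12)-f(x-\tfrac12).
\]
We claim that
\begin{equation}\label{rules}
D[f_1,\dots,f_m]=[\sigma f_1,\dots,\sigma f_m],\qquad
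U[\delta f_1,\dots,\delta f_m]=[1,f_1,\dots,f_m].
\end{equation}
By linearity in the columns, $\det(\sigma f_i(s_j))$ is the sum of $\det(f_i(t_j))$ over all choices $t_j=s_j\pm\frac12$. Here $t_1\le\dots\le t_m$, and the terms with two equal $t_j$ vanish. This is the first identity. For the second, let $T=\{t_0<\dots<t_m\}\subseteq X_{n+1}$. Subtracting from each column the preceding one gives
\[
[1,f_1,\dots,f_m](T)=\det\bigl(f_i(t_j)-f_i(t_{j-1})\bigr)
=\det\Bigl(\sum_{\substack{s\in X_n\\ t_{j-1}<s<t_j}}\delta f_i(s)\Bigr)
=\sum_{S\prec T}[\delta f_1,\dots,\delta f_m](S).
\]

(a) Since $\sigma1=2$, the rules \eqref{rules} give
\[
DU[\delta f_1,\dots,\delta f_m]=2\,[1,\sigma f_1,\dots,\sigma f_m]=2\,UD[\delta f_1,\dots,\delta f_m].
\]
The functions $[\delta f_1,\dots,\delta f_m]$ span $\F_n$: taking $f_i$ to be the indicator of the half-line $(s_i,\infty)$ produces the indicator of the set $\{s_1<\dots<s_m\}$.

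(b) The polynomials $g_i(x)=\binom{x+(i-1)/2}{i}$ satisfy $g_0=1$ and $\delta g_i=g_{i-1}$. By \eqref{rules} and induction, $U^me=[g_0,\dots,g_{m-1}]$. As $g_i$ has leading term $x^i/i!$, this is the Vandermonde determinant divided by $\Hf(m)$.
\end{proof}

\begin{lem}\label{paths}
Let $p,u\ge0$, $0\le v\le p+u$ and $A\subseteq X_{p+u-v}$. Then $(D^vKU^ue_p)(A)$ is $V(X_{p+u+v}\setminus A)$ if $|A|=p$, and $0$ otherwise.
\end{lem}

\begin{proof}
By Lemma \ref{zigzag}(c),
\[
D^vKU^ue_p=D^v(D^*)^uKe_p\qquad\text{and}\qquad KU^{u+v}e_p=(D^*)^{u+v}Ke_p .
\]
At $A$, each of these two functions counts chains $X_p=S_0\sim S_1\sim\dots\sim S_{u+v}=A$ in which every $S_i$ lies in a prescribed set $X_n$. In both cases the restriction is void, because every such chain satisfies $S_i\subseteq X_{p+i}$ and $S_{u+v-i}\subseteq X_{p+u-v+i}$. So the two values agree, and Lemma \ref{comm}(b) gives the second one.
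\end{proof}

Sums such as the following appear in \cite{Krat} and \cite{PS}. For us it is one more consequence of the commutation relation.

\begin{lem}\label{sum}
For $p,q\ge0$ we have $\sum V(A)V(B)=2^{pq}$, where the sum is over all splittings $X_{p+q}=A\sqcup B$ with $|A|=p$ and $|B|=q$.
\end{lem}

\begin{proof}
By Lemmas \ref{comm}(b) and \ref{zigzag}(c), the sum equals
\[
\langle U^pe_q,\,KU^qe_p\rangle=\langle U^pe_q,\,(D^*)^qKe_p\rangle=(D^qU^pe_q)(X_p).
\]
Applying Lemma \ref{comm}(a) $pq$ times, we get $D^qU^pe_q=2^{pq}U^pD^qe_q=2^{pq}U^pe_0$. Finally, $(U^pe_0)(X_p)=V(X_p)=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The proof has three steps. We express $\M(\mathcal O)$ through one word in $U$ and $D$ for each part of the region, we sort the three words, and we evaluate the resulting sum.

\begin{proof}[Proof of Theorem \ref{main}]
STEP 1. \textit{Reading a tiling level by level.}

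\smallskip
Let $L_0,\dots,L_r$ be the levels that meet $\mathcal O$, from top to bottom, and let $n_j$ be the length of $\mathcal O\cap L_j$. The lattice points divide $\mathcal O\cap L_j$ into unit segments, which we call \emph{sites}. Labelling each site by the abscissa of its midpoint, measured from the axis of symmetry, identifies the sites of $L_j$ with $X_{n_j}$.

The levels cut $\mathcal O$ into trapezoidal \emph{strips}. The $j$-th strip is \emph{widening} if $n_j=n_{j-1}+1$ and \emph{narrowing} if $n_j=n_{j-1}-1$. A strip is a chain of half-squares, one based on each site of its two horizontal sides, and their adjacency graph is $Z_n$ with $n=\min(n_{j-1},n_j)$. The half-squares based on one side all have the same color, which we call the color of that side, and the two sides have opposite colors. The two ends of the chain are based on the longer side and adjoin the left and right boundaries of $\mathcal O$. The definition of these boundaries therefore says:
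\begin{itemize}
\item[$(*)$] the longer side of a strip is black in the upper and lower parts, and white in the middle part.
\end{itemize}

In a tiling, the tiles formed across slanted edges give a matching of the half-squares in each strip. A family of matchings, one for each strip, comes from a tiling, and then from only one, exactly when
\begin{itemize}
\item[(i)] all half-squares based on $L_0$ or $L_r$ are covered;
\item[(ii)] at each site of an undrawn level, exactly one of the two half-squares is covered (they make up one cell);
\item[(iii)] at each site of a diagonal other than $L_0$ and $L_r$, both half-squares are covered or neither is (in which case they make up a tile).
\end{itemize}

Call a strip \emph{dark} if its upper side is black, and \emph{light} otherwise. \emph{Mark} the covered half-squares in the dark strips and the uncovered ones in the light strips. Two adjacent strips have the same shade if the level between them is drawn, and opposite shades if it is not. So (ii) and (iii) both say that the two half-squares at a site are both marked or both unmarked. Hence there is a well-defined set $S_j\subseteq X_{n_j}$ of marked sites on $L_j$. The first strip is light and the last is dark, so (i) says that $S_0=\emptyset$ and $S_r=X_{n_r}$.

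By $(*)$, in the upper and lower parts the widening strips are light and the narrowing strips are dark. By Lemma \ref{zigzag}, such a strip has a matching with marks $S_{j-1}$ and $S_j$, necessarily unique, if and only if $S_{j-1}\prec S_j$ or $S_{j-1}\sim S_j$, respectively. Its transfer operator is thus $U$ or $D$. In the middle part the shades are reversed, so the same conditions apply to the complements of $S_{j-1}$ and $S_j$, and the operators are $KUK$ and $KDK$. Summing over all sequences $(S_j)$, we obtain
\begin{equation}\label{transfer}
\M(\mathcal O)=\langle Ke,\ W_3\,KW_2K\,W_1e\rangle .
\end{equation}
Here $W_1$, $W_2$, $W_3$ are the words of the upper, middle and lower parts. Each has a letter $U$ for every widening strip and a letter $D$ for every narrowing strip, with the topmost strip acting first.

\medskip
STEP 2. \textit{Sorting the words.}

\smallskip
Define the \emph{size} of a letter acting between $\F_n$ and $\F_{n+1}$ to be $n+1$. In the upper and middle parts, the regular cells correspond bijectively to the half-squares that point up, that is, to the sites on the lower sides of the strips. In the lower part they correspond to the sites on the upper sides. By $(*)$, then, $h_1$ and $h_2$ count the letters $U$ in $W_1$ and $W_2$, and $h_3$ counts the letters $D$ in $W_3$. Moreover, $\mathcal C_i$ is the total size of these $h_i$ letters. Since the widths are equal, $W_2$ also has $h_2$ letters $D$.

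Replace $DU$ by $UD$ in $W_i$ for as long as possible. The words $W_1$ and $W_2$ end in $\F_w$ and $W_3$ starts there, so every space $\F_n$ that occurs has $n\ge w-h_i>0$, and Lemma \ref{comm}(a) applies. Each exchange produces a factor $2$, lowers the sizes of the two letters involved by $1$, and leaves all other sizes unchanged. At the end, for some $u,v\geq0$,
\[
W_1=2^{E_1}U^{h_1}D^{v},\qquad W_2=2^{E_2}U^{h_2}D^{h_2},\qquad W_3=2^{E_3}U^{u}D^{h_3},
\]
where $E_i$ is the number of exchanges made in $W_i$. The $h_i$ letters of initial total size $\mathcal C_i$ now have sizes $w,w-1,\dots,w-h_i+1$. Therefore $E_i=\mathcal C_i-h_i(2w-h_i+1)/2$, and $E_1+E_2+E_3=E$.

Put $p=w-h_1$, $q=w-h_3$ and $N=w+h_2$. Substitute the sorted words into \eqref{transfer}, and move the factor $U^uD^{h_3}KU^{h_2}$ to the left side of the inner product by Lemma \ref{zigzag}(c). Since $De=e$, this gives
\[
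\M(\mathcal O)=2^E\,\bigl\langle KD^{h_2}KU^{h_3}e_q,\ D^{h_2}KU^{h_1}e_p\bigr\rangle .
\]
By Lemma \ref{paths},
\begin{equation}\label{waist}
\M(\mathcal O)=2^E\sum_{\substack{A\sqcup B=X_{w-h_2}\\ |A|=p,\ |B|=q}}V(X_N\setminus A)\,V(X_N\setminus B).
\end{equation}
The sum is empty unless $p+q=w-h_2$, that is, unless $h_1+h_3=w+h_2$. This proves (a).

\medskip
STEP 3. \textit{Evaluating the sum.}

\smallskip
Assume that $p+q=w-h_2$. For $x\in X_N$ let $\omega(x)=\prod_{y\in X_N\setminus\{x\}}|x-y|$. Comparing the factors contributed by each pair of points, we see that
\[
\Delta(X_N\setminus A)\prod_{x\in A}\omega(x)=\Delta(X_N)\,\Delta(A).
\]
Since $N-p=h_1+h_2$ and $N-q=h_2+h_3$, it follows that
\[
V(X_N\setminus A)=\frac{\Hf(N)\Hf(p)\,V(A)}{\Hf(h_1+h_2)\prod_{x\in A}\omega(x)},\qquad
V(X_N\setminus B)=\frac{\Hf(N)\Hf(q)\,V(B)}{\Hf(h_2+h_3)\prod_{x\in B}\omega(x)}.
\]
The $i$-th point of $X_{w-h_2}$ is the $(h_2+i)$-th point of $X_N$, and there $\omega$ takes the value $(h_2+i-1)!\,(w-i)!$. Hence, whatever the splitting,
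\[
\prod_{x\in A}\omega(x)\prod_{x\in B}\omega(x)=\prod_{i=1}^{w-h_2}(h_2+i-1)!\,(w-i)! .
\]
Each term of the sum in \eqref{waist} is therefore $V(A)V(B)$ times the fraction in \eqref{formula}. By Lemma \ref{sum}, the products $V(A)V(B)$ add up to $2^{pq}$. This proves (b).
\end{proof}

\begin{rmk}
Steps 1 and 2 apply equally when $\ell$ and $\ell'$ have different widths $w_1$ and $w_2$, with $w_1>h_1$ and $w_2>h_2,h_3$. The word $W_2$ then has $h_2+w_1-w_2$ letters $D$, and \eqref{waist} becomes
\[
\M(\mathcal O)=2^{E}\sum_{\substack{A\sqcup B=X_{w_2-h_2}\\ |A|=w_1-h_1,\ |B|=w_2-h_3}}
V(X_{2w_1-w_2+h_2}\setminus A)\,V(X_{w_2+h_2}\setminus B),
\]
where $w$ is replaced by $w_1$ in the first term of $E$ and by $w_2$ in the other two. This is the sum found by Lai in the last theorem of \cite{LaiII}. When $w_1=w_2$ the two sets from which $A$ and $B$ are removed coincide, and this is what makes the product of the weights $\omega$ constant in Step 3.
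\end{rmk}

\end{document}
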